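\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sc}{\mathrm{Sc}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\hot}{\mathbin{\hat\otimes}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\ind}{Ind}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Real}{Re}

\begin{document}
\title{Boundary conditions, the coarse index and\\ the width of complete bands}
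\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hochs and Wang proved Gromov's band-width inequality for noncompact $\Spin$ bands, assuming bounded geometry, a uniformly embedded boundary, and coarse equivalence of two distance functions on one side of the boundary. We prove it for every complete $\Spin$ band in which that side has nonzero coarse index for the distance function of the band. If the mean curvature of the boundary is bounded below, then we obtain a strictly smaller, sharp bound. Without such a bound, equality can occur in every dimension $n\geq5$, unlike in the compact case. We also prove versions for cross-sections of any codimension, for spectral curvature bounds, and for bounds that hold only at infinity.
\end{abstract}

\tableofcontents

\section{Introduction}

Gromov's band-width conjecture \cite[Conjecture C]{Gromov18} concerns a closed manifold $N$ of dimension $n-1\geq 5$ that carries no metric of positive scalar curvature. It predicts that if a metric $g$ on $N\times[-1,1]$ has scalar curvature $\Sc_g\geq\kappa>0$, then the distance $\ell$ between the two ends satisfies
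\begin{equation}\label{eq width}
\ell\leq 2\pi\sqrt{\frac{n-1}{n\kappa}}.
\end{equation}
For $\Spin$ manifolds $N$ with nonzero Rosenberg index, this is a theorem of Cecchini \cite{Cecchini20} and Zeidler \cite{Zeidler20,Zeidler22}. It has been refined in several ways for compact bands. Cecchini and Zeidler \cite{CZ} took the mean curvature of the boundary into account, which makes \eqref{eq width} strict. Wang, Xie and Yu \cite{WXY} proved the $\Spin$ case of Gromov's cube inequality \cite{Gromov19}, where $N$ has higher codimension. Hirsch, Kazaras, Khuri and Zhang \cite{HKKZ} replaced the pointwise bound on $\Sc_g$ by a spectral one.

For noncompact cross-sections, the natural obstruction is Roe's coarse index \cite{Roe96}. The closest predecessor of this paper is the following result \cite[Theorem 1.3]{HW}.

\begin{theorem}[Hochs--Wang, 2026]\label{thm HW}
Let $(M^n,g)$ be a connected Riemannian $\Spin$ manifold with boundary $\partial_-M\sqcup\partial_+M$, and put $\ell=d_g(\partial_-M,\partial_+M)$. Assume the following.
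\begin{enumerate}
\item[(i)] $M$ is \emph{regular}: it is a closed domain in a complete manifold of bounded geometry, in which $\partial_\pm M$ are uniformly embedded.
\item[(ii)] The intrinsic distance of $\partial_-M$ and the restriction of $d_g$ are coarsely equivalent via the identity map.
\item[(iii)] The complete manifold $\partial_-M$ has nonzero coarse index.
\end{enumerate}
Then $\Sc_g\geq\kappa>0$ implies \eqref{eq width}.
\end{theorem}

We replace (i) by metric completeness. We replace (ii) and (iii) by one of their consequences, namely that the index of $\partial_-M$ is nonzero when distances are measured in $M$. We also strengthen the conclusion. By a \emph{complete band} we mean a connected, metrically complete Riemannian manifold whose boundary consists of two parts $\partial_\pm M$ at positive distance. We write $H$ for the sum of the principal curvatures of the boundary, with the sign for which it is positive on Euclidean balls.

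\begin{theorem}[Band-width inequality for complete bands]\label{thm intro}
Let $(M^n,g)$ be a complete $\Spin$ band of width $\ell=d_g(\partial_-M,\partial_+M)$, with $n\geq2$. Assume that the Dirac operator of $\partial_-M$ has nonzero index in $KO_{n-1}(C^*(\partial_-M,d_g))$, and that $\Sc_g\geq\kappa>0$.
\begin{enumerate}
\item[(a)] The inequality \eqref{eq width} holds.
\item[(b)] If $H\geq-\eta$ on $\partial M$ for a constant $\eta$, then
\[
\ell\leq4\sqrt{\frac{n-1}{n\kappa}}\,\arctan\left(\eta\sqrt{\frac{n}{(n-1)\kappa}}\right)<2\pi\sqrt{\frac{n-1}{n\kappa}}.
\]
\item[(c)] Suppose that $\partial_-M$ has a noncompact component, and let $K\subset M$ be compact. Then the bounds on $\Sc_g$ and $H$ are only needed outside $K$, and $\ell$ may be replaced by $d_g(\partial_-M,\partial_+M\setminus K)$.
\end{enumerate}
\end{theorem}

The boundary of a regular band has bounded mean curvature. So part (b) gives a strictly smaller bound than \eqref{eq width} for every band to which Theorem \ref{thm HW} applies. For general complete bands, strictness fails.

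\begin{theorem}[The bound is attained]\label{thm equality}
For every $n\geq5$, there is a complete metric on $[-1,1]\times\R^{n-1}$ that satisfies (ii) and (iii), has $\Sc_g>n(n-1)$ everywhere, and has width exactly $2\pi/n$.
\end{theorem}

Theorem \ref{thm intro} is a special case of our two main results, Theorems \ref{thm cube} and \ref{thm mean}. These allow group actions and spectral curvature bounds. The first also allows $m$ pairs of opposite faces, at distances $\ell_1,\dots,\ell_m$, and a noncompact cross-section of codimension $m$. It bounds the bottom of the Dirichlet spectrum of the squared Dirac operator by $\pi^2\sum_i\ell_i^{-2}$, with no assumption on curvature. In particular, it gives the cube inequality
\[
\inf_M\Sc_g\leq\frac{4\pi^2(n-1)}{n}\sum_{i=1}^m\frac1{\ell_i^2}
\]
whenever the cross-section has nonzero coarse index in $M$.

Minimal hypersurface methods give related inequalities without a $\Spin$ structure, from a map of nonzero degree in place of an index. Gromov \cite{Gromov18} treated complete bands with a proper Lipschitz map to $\R^{n-1}$ in this way. For recent cube inequalities of this kind, see Bi--Zhu \cite{BZ}, who allow noncompact manifolds, and Bi \cite{Bi}.

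Theorem \ref{thm HW} rests on a quantitative form of the partitioned manifold index theorem. Other forms for noncompact hypersurfaces are in \cite{BL,EW,HdK,Lyko}, and higher codimension is treated in \cite{EW,SZ}. Regularity is used in \cite{HW} to compare a uniform collar with a product, and to bound the scalar curvature outside the band from below. We avoid both steps. We work on a domain $W$ inside the band, with a local boundary condition, and identify the resulting class in the $K$-homology of $W$ (Theorem \ref{thm index}). In $K$-homology, collars need not be uniform. We then use a slowly varying cutoff function, so that the curvature of the newly created boundary never enters the estimates.

The boundary condition and the tangent potentials come from the compact theory \cite{Zeidler20,CZ,WXY}. Classes in $K$-homology defined by local boundary conditions on noncompact manifolds are studied in general by Lyko \cite{Lyko} and Engel--Lyko \cite{EL}. The description of Callias-type operators by Kasparov products goes back to Bunke \cite{Bunke}, and our verification of positivity adapts an argument of Kucerovsky \cite{Kucerovsky}.

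\section{Width inequalities for complete bands}

\subsection{$K$-homology and Roe algebras}

Throughout, $n\geq2$, and $\Gamma$ is a countable group that acts freely, properly and isometrically, preserving all given structure. It may be trivial, as it is in the introduction. Bands, domains, defining maps and potentials are $\Gamma$-invariant. Smoothing and transversality arguments are carried out on the quotient by $\Gamma$.

We use real $K$-theory. The complex index is the complexification of the real one, so if the former is nonzero, then so is the latter. Real operators are complexified when we use resolvents or wave operators. Let $\Cl_{p,q}$ be the real Clifford algebra with $p$ generators of square $-1$ and $q$ generators of square $+1$. For a proper metric $\Gamma$-space $Z$, we have
\[
KO_j^\Gamma(Z)=KKO^\Gamma(C_0(Z),\Cl_{j+m,m})
\]
for any $m\geq0$. Let $C^*(Z)^\Gamma$ be the Roe algebra, the norm closure of the invariant, locally compact operators of finite propagation on an ample module. We use the following standard facts; see \cite[Chapters 6, 10--12 and Appendix B]{HR}, \cite{Roe96,WY}, and \cite{Zeidler16} for the real equivariant setting.

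\begin{enumerate}
\item[(F1)] The Dirac operator of a $\Spin$ manifold $N^j$ without boundary, complete or not, defines a class $[N]\in KO^\Gamma_j(N)$. It is independent of the metric, and compatible with products, with restriction to open sets and with passing to the boundary. In particular, proper maps from $\Spin$ manifolds to $Z$ that are properly $\Spin$ bordant define the same class in $KO_j^\Gamma(Z)$.
\item[(F2)] There is an index map $\ind\colon KO_j^\Gamma(Z)\to KO_j(C^*(Z)^\Gamma)$, natural for continuous equivariant coarse maps. Equivariant coarse equivalences induce isomorphisms of its target. For complete $N$, the class $\ind[N]$ is the coarse index of $N$. We have $\ind[\R^j]\neq0$, also after complexification, and $KO_*(C^*([0,\infty)))=0$.
\item[(F3)] Let $B$ be an invariant unbounded cycle for $KO_j^\Gamma(Z)$, such that $e^{itB}$ has propagation at most $|t|$. Let $b$ be any odd continuous function on $\R$ with limit $1$ at $+\infty$. Then $b(B)$ is an involution modulo the Roe algebra, and $\ind[B]$ is the $K$-theory class it defines.
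\end{enumerate}

If $B$ in (F3) is invertible, then we can arrange $b(B)^2=1$, so $\ind[B]=0$. If $\Gamma$ is trivial and $B$ is Fredholm, then we can arrange that $b(B)^2-1$ has finite rank. In that case $\ind[B]$ comes from the compact operators, that is, from the Roe algebra of a point of $Z$.

\subsection{Complete bands and their index}

\begin{definition}
Let $1\leq m\leq n$. A \emph{complete $m$-band} is a connected, metrically complete Riemannian manifold $(M^n,g)$ with boundary, together with nonempty closed sets $\partial_i^\pm M$, $i=1,\dots,m$, whose union is $\partial M$, such that $d_g(\partial_i^-M,\partial_i^+M)>0$ for all $i$. Corners are allowed if $m\geq2$. If $m=1$, we speak of a \emph{complete band} and write $\partial_\pm M$.
\end{definition}

Let $M$ be a complete $\Spin$ $m$-band. Closed subsets of $M$ always carry the restriction of $d_g$, which makes them proper metric spaces. Put
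\[
\rho_i=d_g(\,\cdot\,,\partial_i^-M),\qquad Z_R=\{x\in M:\rho_i(x)\leq R\text{ for all }i\}.
\]
A \emph{defining map} is a smooth map $h\colon M\to\R^m$ with regular value $0$ such that, for some $R$ and all $i$,
\begin{equation}\label{eq signs}
h_i<0\text{ on }\partial_i^-M,\qquad h_i>0\text{ on }\partial_i^+M\cup\{\rho_i\geq R\}.
\end{equation}
Such maps are obtained by smoothing the functions $\rho_i$ and subtracting small positive constants. The \emph{cross-section} $N=h^{-1}(0)$ is a closed subset of $Z_R$, disjoint from $\partial M$. Its normal bundle is framed by $dh$, so it is a $\Spin$ manifold. We write $i_N$ for its inclusion map.

\begin{definition}
The \emph{index} of $M$ is
\[
\ind(M)=\ind\bigl((i_N)_*[N]\bigr)\in\varinjlim_R KO_{n-m}(C^*(Z_R)^\Gamma).
\]
\end{definition}

In particular, $\ind(M)\neq0$ if $N$ has nonzero index in $KO_{n-m}(C^*(M)^\Gamma)$.

\begin{lemma}\label{lem index}
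The class $\ind(M)$ does not depend on $h$. If $m=1$, then the direct limit is $KO_{n-1}(C^*(\partial_-M,d_g)^\Gamma)$, and $\ind(M)=\pm\ind[\partial_-M]$.
\end{lemma}
\begin{proof}
The linear homotopy between two defining maps satisfies \eqref{eq signs} for a common $R$. These conditions are open in the strong $C^0$ topology, so we can make the homotopy transverse to $0$ while keeping them and its endpoints. Its zero set is a $\Spin$ bordism that maps properly to $Z_R$, and (F1) applies. If $m=1$, then $\partial_-M\subset Z_R$ is a coarse equivalence, and $\{h\leq0\}\subset Z_R$ is a proper bordism from $\partial_-M$ to $N$.
\end{proof}

By Lemma \ref{lem index} and (F2), conditions (ii) and (iii) of Theorem \ref{thm HW} imply that $\ind(M)\neq0$.

\subsection{The main results}

The next definition lets us treat global bounds and bounds at infinity together.

\begin{definition}\label{def negligible}
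A set $K\subset M$ is \emph{negligible} in either of the following cases:
\begin{enumerate}
\item $K$ is empty;
\item $K$ is compact, $\Gamma$ is trivial, and there is a proper Lipschitz map $[0,\infty)\to Z_R$ for some $R$.
\end{enumerate}
We write $\ell_i(K)=d_g(\partial_i^-M,\partial_i^+M\setminus K)\in(0,\infty]$, and omit $i$ if $m=1$.
\end{definition}

If $m=1$ and $\partial_-M$ has a noncompact component, then a geodesic ray in that component is a map as in the second case.

Let $D$ be the Dirac operator of $M$, and let $0\leq\gamma<\frac{4n}{n-1}$. Put
\[
\lambda_D(K)=\inf_s\frac{\|Ds\|^2}{\|s\|^2},\qquad
\lambda_\gamma(K)=\inf_u\frac{\int_M(\gamma|du|^2+\Sc_g\,u^2)}{\int_Mu^2}.
\]
Here $s$ and $u$ run over the nonzero smooth spinors and functions with compact support in $M\setminus(\partial M\cup K)$. Thus $\lambda_0(K)=\inf_{M\setminus K}\Sc_g$. We also put
\[
C_\gamma=\frac{4(n-1)-(n-2)\gamma}{4n-(n-1)\gamma},\qquad\text{so that }C_0=\frac{n-1}{n}\text{ and }C_4=1.
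\]
This is the constant found for compact bands in \cite{HKKZ}.

\begin{theorem}[Cube inequality for complete $m$-bands]\label{thm cube}
Let $M$ be a complete $\Spin$ $m$-band with $\ind(M)\neq0$, and let $K$ be negligible. Then
\begin{equation}\label{eq Dirac bound}
\lambda_D(K)\leq\pi^2\sum_{i=1}^m\frac1{\ell_i(K)^2},
\end{equation}
and for all $\gamma\in[0,\frac{4n}{n-1})$,
\begin{equation}\label{eq spectral bound}
\lambda_\gamma(K)\leq4\pi^2C_\gamma\sum_{i=1}^m\frac1{\ell_i(K)^2}.
\end{equation}
\end{theorem}

\begin{theorem}[Scalar and mean curvature comparison]\label{thm mean}
Let $M$ be a complete $\Spin$ band with $\ind(M)\neq0$, and let $K$ be negligible. Let $\kappa>0$, $\eta_\pm\in\R$ and $\gamma\in[0,\frac{4n}{n-1})$. Assume that
\begin{equation}\label{eq mean hyp}
\int_M\bigl(\gamma|du|^2+(\Sc_g-\kappa)u^2\bigr)+2\sum_\pm\int_{\partial_\pm M}(H+\eta_\pm)u^2\geq0
\end{equation}
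for all $u\in C_c^\infty(M\setminus K)$, where $u$ need not vanish on $\partial M$. Then
\begin{equation}\label{eq mean bound}
\ell(K)\leq2\sqrt{\frac{C_\gamma}{\kappa}}\left(\arctan\frac{\eta_-}{\sqrt{C_\gamma\kappa}}+\arctan\frac{\eta_+}{\sqrt{C_\gamma\kappa}}\right).
\end{equation}
\end{theorem}

Theorem \ref{thm intro} is the case $m=1$, $\gamma=0$, $\Gamma=\{1\}$ of these two results.

\begin{remark}
The flat $m$-band $\prod_i[0,\ell_i]\times\R^{n-m}$ gives equality in \eqref{eq Dirac bound}, and in \eqref{eq spectral bound} for $\gamma=4$, for all $n$, $m$ and $\ell_i$. Gromov's model metric $dt^2+\cos(nt/2)^{4/n}|dx|^2$ on $[t_-,t_+]\times\R^{n-1}$, where $|t_\pm|<\pi/n$, gives equality in \eqref{eq mean bound} for $\gamma=0$.

If $M/\Gamma$ is compact, then $\ind(M)$ is a higher index in $KO_{n-m}(C^*_r\Gamma)$. We do not treat the maximal group $C^*$-algebra, which is allowed for compact bands in \cite{WXY}.
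\end{remark}

\begin{example}\label{ex criterion}
Let $(Y^{n-1},g_Y)$ be a complete connected $\Spin$ manifold with nonzero coarse index. Let $P\colon M\to Y$ be a proper Lipschitz map from a complete $\Spin$ band, whose restriction to $\partial_-M$ is properly homotopic to a $\Spin$ diffeomorphism. Then $P_*\ind(M)=\pm\ind[Y]$, so $\ind(M)\neq0$. This covers every metric $g\geq P^*g_Y$ of positive width on $[-1,1]\times Y$, where $P$ is the projection, whatever its curvature and injectivity radius.

Our hypothesis is also strictly weaker than (ii) and (iii) among regular bands. Let $n\geq3$, $x_j=10^je_1$ and $y_j=x_j+je_2$ in $\R^{n-1}$, for $j\geq1$. In the flat band $[-1,1]\times\R^{n-1}$, join small balls around $(0,x_j)$ and $(0,y_j)$ by a handle whose shape does not depend on $j$. The resulting band is regular and violates (ii). There is a proper Lipschitz self-map of $\R^{n-1}$, properly homotopic to the identity, that collapses each ball $B_{2j}(x_j)$ to its centre and is the identity outside the balls $B_{4j}(x_j)$. Its composition with the projection extends over the handles to a map $P$ as above. So the index is nonzero.

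On the other hand, (iii) alone does not imply \eqref{eq width}, by the example in \cite[Subsection 6.2]{HW}. So it is essential that the index is taken with respect to $d_g$.
\end{example}

\section{A partitioned manifold index theorem for noncompact boundaries}

In this section, we compute the $K$-homology class of a Dirac operator with a local boundary condition, and deduce a criterion for the vanishing of $\ind(M)$.

\subsection{The boundary value problem}

Let $M$ be a complete $\Spin$ $m$-band.

\begin{definition}
An \emph{admissible pair} $(W,\Phi)$ consists of a closed subset $W\subset M$ that is an $n$-dimensional submanifold with smooth boundary, and a smooth map $\Phi\colon W\to\R^m$ with bounded differential and regular value $0$, such that $|\Phi|\leq1$ on $W$ and $|\Phi|=1$ on $\partial W$.
\end{definition}

No uniformity is required of $\partial W$ or of $\Phi^{-1}(0)$. Fix an admissible pair.

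Let $S$ be the $\Cl_{n,0}$-linear spinor bundle of $M$, and put $E=S\hot\Cl_{0,m}$. This is a graded bundle of right $\Cl_{n,m}$-modules. Left multiplication gives odd, $\Cl_{n,m}$-linear endomorphisms $c(v)$ for $v\in TM\cong T^*M$ and $\eps(y)$ for $y\in\R^m$. They anticommute with each other, and
\[
c(v)^*=-c(v),\quad c(v)^2=-|v|^2,\quad\eps(y)^*=\eps(y),\quad\eps(y)^2=|y|^2.
\]
The Dirac operator $D=\sum_jc(e_j)\nabla_{e_j}$ on $E$ anticommutes with $\eps(y)$ for constant $y$. After complexification, its square is a direct sum of copies of the square of the usual Dirac operator. So $\lambda_D(K)$ may be computed on $E$.

Let $\nu$ be the outward unit normal of $\partial W$, and put
\[
\chi=\eps(\Phi)c(\nu).
\]
This is an even, self-adjoint involution of $E|_{\partial W}$. It anticommutes with $c(\nu)$, and commutes with $c(\xi)$ if $\xi$ is tangent to $\partial W$. Let $\cD$ be the space of compactly supported $H^1$ sections $s$ of $E|_W$ with $\chi s=s$ on $\partial W$. It is preserved by multiplication by Lipschitz functions, and its smooth elements are $H^1$-dense in it. For compactly supported $H^1$ sections, Green's formula reads
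\begin{equation}\label{eq Green}
\langle Ds,s'\rangle_{L^2}-\langle s,Ds'\rangle_{L^2}=\int_{\partial W}\langle c(\nu)s,s'\rangle.
\end{equation}
Since $c(\nu)$ interchanges the eigenbundles of $\chi$, the operator $D$ is symmetric on $\cD$. Let $D_\Phi$ be its closure.

\begin{lemma}\label{lem cycle}
Let $\Psi\colon W\to\R^m$ be bounded and continuous. Then $B=D_\Phi+\eps(\Psi)$ is self-adjoint, and it defines a class $[B]=[D_\Phi]\in KO^\Gamma_{n-m}(W)$. The operator $e^{itB}$ has propagation at most $|t|$.
\end{lemma}
\begin{proof}
The eigenbundles of $\chi$ are interchanged by $c(\nu)$, and by $c(\nu)c(\xi)$ for all tangential $\xi$. On a compact manifold, a local boundary condition with these properties is elliptic and self-adjoint: $D$ is self-adjoint on the space of $H^1$ sections that satisfy it \cite[Section 7]{BB}.

Every point of $W$ has a neighbourhood that lies in a smooth closed disc $W_0\subset W$, with $\partial W_0=\partial W$ in that neighbourhood. If the neighbourhood is small, then $\Phi$ extends from this part of the boundary to a smooth map $\partial W_0\to S^{m-1}$. Let $s$ be in the domain of $D_\Phi^*$, and let $f$ be smooth and compactly supported in the neighbourhood. Then $fs$ is in the domain of the adjoint of the operator on $W_0$, so $fs\in\cD$ by the compact case. Using a partition of unity, we get $fs\in\cD$ for every compactly supported Lipschitz function $f$, and
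\[
D(fs)=fD_\Phi^*s+c(df)s.
\]
As $W$ is a proper metric space, there are such functions $0\leq f_j\leq1$ with $f_j\to1$ pointwise and $|df_j|\leq1/j$. Then $f_js\to s$ in the graph norm. Hence $D_\Phi$ is self-adjoint, and so is $B$.

Let $f\in C_c^\infty(W)$. The commutator $[B,f]=c(df)$ is bounded. By the above and the closed graph theorem, $f(B\pm i)^{-1}$ is bounded from $L^2$ to $H^1$, so it is compact on $L^2$ by Rellich's lemma. Thus $B$ is an unbounded cycle \cite{BJ}, and its class is unchanged by bounded perturbations.

Finally, let $s\in\cD$, $s_t=e^{itB}s$ and $f=\min\{d_g(\cdot,\supp s),r\}$, where $r>0$. For $a>0$, we have $[B,e^{2af}]=2ae^{2af}c(df)$, and therefore
\[
\Bigl|\frac d{dt}\|e^{af}s_t\|^2\Bigr|\leq2a\|e^{af}s_t\|^2.
\]
So $\|e^{af}s_t\|\leq e^{a|t|}\|s\|$. If $r>|t|$, then letting $a\to\infty$ shows that $s_t$ vanishes where $f=r$.
\end{proof}

\begin{lemma}\label{lem energy}
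Let $\Psi\colon W\to\R^m$ and $\theta\colon W\to\R$ be locally Lipschitz, and suppose that $\Psi=p\Phi$ on $\partial W$ for a real function $p$. Write $|d\Psi|_1=\sum_i|d\Psi_i|$. Then for all $s\in\cD$,
\begin{equation}\label{eq cross}
2\langle Ds,\eps(\Psi)s\rangle_{L^2}\geq-\int_W|d\Psi|_1|s|^2+\int_{\partial W}p|s|^2,
\end{equation}
and
\begin{multline}\label{eq energy}
\|(D+\eps(\Psi))s\|^2\geq\|D(s\cos\theta)\|^2\\
+\int_W\bigl(|\Psi|^2-|d\Psi|_1-|d\theta|^2\bigr)|s|^2+\int_{\partial W}p|s|^2.
\end{multline}
\end{lemma}
\begin{proof}
Let $\eps_i$ be the value of $\eps$ at the $i$th basis vector. Then
\[
D(\eps(\Psi)s)=-\eps(\Psi)Ds+\sum_ic(d\Psi_i)\eps_is.
\]
So \eqref{eq Green}, with $s'=\eps(\Psi)s$, gives
\[
2\langle Ds,\eps(\Psi)s\rangle_{L^2}=\sum_i\langle s,c(d\Psi_i)\eps_is\rangle_{L^2}+\int_{\partial W}p\langle\chi s,s\rangle.
\]
This implies \eqref{eq cross}. For \eqref{eq energy}, expand the square, and use \eqref{eq cross} and the pointwise identity
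\[
|D(s\cos\theta)|^2+|D(s\sin\theta)|^2=|Ds|^2+|d\theta|^2|s|^2,
\]
which is the usual IMS localization formula.
\end{proof}

\subsection{The index theorem}

\begin{theorem}\label{thm index}
Let $(W,\Phi)$ be an admissible pair, and give $N=\Phi^{-1}(0)$ the $\Spin$ structure induced by $d\Phi$. Then
\[
[D_\Phi]=\pm(i_N)_*[N]\in KO_{n-m}^\Gamma(W),
\]
where the sign depends only on orientation conventions.
\end{theorem}
\begin{proof}
Put $U=W\setminus\partial W$ and $\mathcal A=C_0(U)\otimes\Cl_{0,m}$. For $f\in C_0(W)$, the function $f(1-|\Phi|^2)$ lies in $C_0(U)$. So the operator $T=\eps(\Phi)$ on the Hilbert $\mathcal A$-module $\mathcal A$ defines a class
\[
\beta(\Phi)\in KKO^\Gamma(C_0(W),\mathcal A).
\]
We tensor $[U]$ with the identity of $\Cl_{0,m}$, and regard it as an element of $KKO^\Gamma(\mathcal A,\Cl_{n,m})$, represented by an operator $F_U$ on $L^2(W,E)$. We show that both sides of the theorem equal the Kasparov product $\beta(\Phi)\otimes_{\mathcal A}[U]$.

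\emph{Step 1: the left hand side.} Let $F=D_\Phi(1+D_\Phi^2)^{-1/2}$. By the Connes--Skandalis criterion \cite[Definition 18.4.1]{Blackadar}, \cite[Section 2]{Kasparov}, $F$ represents the product if it is an $F_U$-connection and $f(FT+TF)f$ is positive modulo compact operators for all $f\in C_0(W)$.

The operator $F_U$ is patched together from bounded transforms of self-adjoint operators that agree with $D$ on relatively compact open subsets of $U$ \cite[Section 10.8]{HR}. Modulo locally compact operators, we may replace the bounded transform by a normalizing function whose Fourier transform has arbitrarily small support. Finite propagation then shows that $(F-F_U)f$ is compact for all $f\in C_c(U)$. Since $F_U$ graded commutes with $\mathcal A$ modulo compact operators, this is the connection property.

Let $c_0=\sup|d\Phi|_1$. By \eqref{eq cross} with $\Psi=\Phi$ and $p=1$,
\[
2\Real\langle D_\Phi s,Ts\rangle\geq-c_0\|s\|^2
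\]
for all $s$ in the domain of $D_\Phi$. We use only this inequality between forms, so it does not matter that $T$ fails to preserve the boundary condition. For $\xi\in L^2(W,E)$ and $r\geq0$, put $s_\pm=(D_\Phi\pm i\sqrt{1+r^2})^{-1}\xi$. Since $\langle Ts_\pm,s_\pm\rangle$ is real,
\[
2\Real\langle s_\pm,T\xi\rangle=2\Real\langle Ts_\pm,D_\Phi s_\pm\rangle\geq-c_0\langle(1+r^2+D_\Phi^2)^{-1}\xi,\xi\rangle.
\]
By the spectral theorem, $F\xi=\frac1\pi\int_0^\infty(s_++s_-)\,dr$ as an improper integral. Integrating the last inequality gives
\[
FT+TF\geq-c_0(1+D_\Phi^2)^{-1/2}.
\]
The right hand side is locally compact by Lemma \ref{lem cycle}. This proves positivity, so $[D_\Phi]=\beta(\Phi)\otimes_{\mathcal A}[U]$.

\emph{Step 2: the right hand side.} Let $\mathbb B\subset\R^m$ be the open unit ball. By the tubular neighbourhood theorem, there are a smooth invariant function $r\colon N\to(0,1)$ and an equivariant embedding $e\colon N\times\bar{\mathbb B}\to U$ with
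\[
e(x,0)=x,\qquad\Phi(e(x,y))=r(x)y,\qquad d_g(e(x,y),x)\leq1.
\]
The function $r$ need not be bounded away from zero. The last condition makes $e$ proper as a map to $W$. Put $V=e(N\times\mathbb B)$. Define a continuous map $\Phi'$ by $\Phi'(e(x,y))=y$ on $V$, and $\Phi'=\Phi/|\Phi|$ outside $V$. It equals $\Phi$ on $\partial W$, so the linear homotopy gives $\beta(\Phi)=\beta(\Phi')$.

Since $\eps(\Phi')^2=1$ outside $V$, we may replace the module $\mathcal A$ by $C_0(V)\otimes\Cl_{0,m}$. A homotopy between the two cycles is given by the module of paths in $\mathcal A$ that end in this ideal. Next, we deform the action of $f\in C_0(W)$ through multiplication by $f(e(x,ty))$, for $t\in[0,1]$. This is a homotopy of cycles because $e$ is proper. At $t=0$, the algebra $C_0(W)$ acts through restriction to $N$, and the cycle is the exterior product of the identity of $C_0(N)$ with the Bott element
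\[
\beta_0=[C_0(\mathbb B)\otimes\Cl_{0,m},\eps(y)].
\]
By (F1), the restriction of $[U]$ to $V$ is $[N]\times[\mathbb B]$. The product of $\beta_0$ and $[\mathbb B]$ is $\pm1$, by Bott periodicity. Hence $\beta(\Phi)\otimes_{\mathcal A}[U]=\pm(i_N)_*[N]$.
\end{proof}

\subsection{A vanishing criterion}

\begin{proposition}\label{prop vanishing}
Let $(W,\Phi)$ be an admissible pair with $W\subset Z_R$ for some $R$. Assume that $\Phi^{-1}(0)$ is properly $\Spin$ bordant in some $Z_{R'}$ to a cross-section of $M$. Let $K$ be negligible. Suppose that there are $\delta>0$ and a bounded continuous map $\Psi\colon W\to\R^m$ such that
\[
\|(D+\eps(\Psi))s\|\geq\delta\|s\|
\]
for all $s\in\cD$ whose support is disjoint from $K$. Then $\ind(M)=0$.
\end{proposition}
\begin{proof}
Let $B=D_\Phi+\eps(\Psi)$. By Lemma \ref{lem cycle} and Theorem \ref{thm index}, $\ind(M)$ is the image of $\pm\ind[B]$. If $K$ is empty, then $B$ is invertible, and (F3) gives the result.

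Otherwise, choose $f\in C_c^\infty(W,[0,1])$ equal to $1$ near $K\cap W$. Applying the hypothesis to $(1-f)s$ gives
\[
\|s\|\leq\delta^{-1}\|Bs\|+\|fs\|+\delta^{-1}\|c(df)s\|
\]
on the domain of $B$. The maps $s\mapsto fs$ and $s\mapsto c(df)s$ are compact for the graph norm, so the self-adjoint operator $B$ is Fredholm. By (F3), its index comes from a point. For large $R$, the inclusion of that point into $Z_R$ is close to a map that factors through the ray in Definition \ref{def negligible}. So it induces the zero map, by (F2).
\end{proof}

This use of a ray is familiar from manifolds without boundary; see \cite{HPS}.

\section{Proofs of the width inequalities}

We prove Theorems \ref{thm cube} and \ref{thm mean} by constructing data as in Proposition \ref{prop vanishing}. We then give the example that proves Theorem \ref{thm equality}.

\subsection{A curvature estimate}

The following lemma combines the Lichnerowicz formula with a refined Kato inequality, as is done for compact bands in \cite{CZ,HKKZ}. We need a form that holds for all sections, rather than for solutions of an equation.

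\begin{lemma}\label{lem Kato}
Let $s$ be a compactly supported $H^1$ section of $E$ over $M$. Suppose that $s$ vanishes near $\partial M$, or that $m=1$ and $\eps(\pm1)c(\nu)s=s$ on $\partial_\pm M$. Then for $\gamma\in[0,\frac{4n}{n-1})$,
\[
4C_\gamma\|Ds\|^2\geq\int_M\bigl(\gamma\bigl|d|s|\bigr|^2+\Sc_g|s|^2\bigr)+2\int_{\partial M}H|s|^2.
\]
\end{lemma}
\begin{proof}
We may assume that $s$ is smooth. Integrating the Lichnerowicz formula gives
\[
\|Ds\|^2=\|\nabla s\|^2+\frac14\int_M\Sc_g|s|^2+\int_{\partial M}\langle Qs,s\rangle,
\]
where $Q=-\sum_ac(\nu)c(e_a)\nabla_{e_a}$ for an orthonormal frame $(e_a)$ of $\partial M$. In the second case of the lemma, $\chi=\eps(\pm1)c(\nu)$ satisfies
\[
Q\chi+\chi Q=-\chi\sum_ac(e_a)c(\nabla_{e_a}\nu)=H\chi.
\]
So $\langle Qs,s\rangle=\frac12H|s|^2$ in both cases.

Put $P_vs=\nabla_vs+\frac1nc(v)Ds$. Then $|\nabla s|^2=|Ps|^2+\frac1n|Ds|^2$, so
\begin{equation}\label{eq Penrose}
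\frac{n-1}n\|Ds\|^2=\|Ps\|^2+\frac14\int_M\Sc_g|s|^2+\frac12\int_{\partial M}H|s|^2.
\end{equation}
This proves the lemma for $\gamma=0$.

Let $\gamma>0$. We have $\sum_jc(e_j)P_{e_j}s=0$ in every orthonormal frame. Hence $|P_es|^2\leq(n-1)(|Ps|^2-|P_es|^2)$ for every unit vector $e$, and so
\[
\bigl|d|s|\bigr|\leq\sqrt{\frac{n-1}n}\,|Ps|+\frac1n|Ds|
\]
almost everywhere. We square this, and use $(x+y)^2\leq x^2/q+y^2/(1-q)$ with $q=\frac{(n-1)\gamma}{4n}\in(0,1)$. The result is
\[
\frac\gamma4\bigl|d|s|\bigr|^2\leq|Ps|^2+\frac{\gamma}{n(4n-(n-1)\gamma)}|Ds|^2.
\]
The last coefficient equals $C_\gamma-\frac{n-1}n$. So the lemma follows from \eqref{eq Penrose}.
\end{proof}

\subsection{Proof of Theorem \ref{thm cube}}

Lemma \ref{lem Kato} gives $\lambda_\gamma(K)\leq4C_\gamma\lambda_D(K)$. So it is enough to prove \eqref{eq Dirac bound}. Suppose that it fails, and write $\lambda=\lambda_D(K)$. Choose numbers $0<L_i<L_i'<\ell_i(K)$ and $t>1$ such that
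\begin{equation}\label{eq gap}
tk^2<\lambda,\qquad\text{where }k_i=\pi/L_i\text{ and }k=\Bigl(\sum_ik_i^2\Bigr)^{1/2}.
\end{equation}

\begin{lemma}\label{lem h}
There are a negligible set $K'\supset K$ and a defining map $h$ with bounded differential such that, for all $i$,
\begin{itemize}
\item $h_i<-L_i/2$ on $\partial_i^-M$;
\item $h_i>L_i/2$ on $\partial_i^+M\cup\{\rho_i\geq L_i'\}$;
\item $|dh_i|\leq1$ outside $K'$.
\end{itemize}
\end{lemma}
\begin{proof}
Choose $a_i\in(L_i/L_i',1)$. The function $a_i(\rho_i-L_i'/2)$ has Lipschitz constant less than $1$. It satisfies the required inequalities on $\partial_i^-M$ and on $\{\rho_i\geq L_i'\}$, with a uniform margin. By mollifying in charts and using a partition of unity, we approximate it uniformly by a smooth function $h_i$ with $|dh_i|\leq1$, keeping a margin.

The set $\partial_i^+M\cap\{\rho_i\leq L_i'\}$ is closed, contained in $K$ and disjoint from $\partial_i^-M$. If it is nonempty, we add to $h_i$ a nonnegative, compactly supported smooth function that is large on this set and zero on $\partial_i^-M$. Let $K'$ be the union of $K$ and the supports of the added functions. Finally, we subtract a small regular value from $h$.
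\end{proof}

The open set $\Omega=\{|h_i|<L_i/2\text{ for all }i\}$ is disjoint from $\partial M$ and contained in some $Z_R$. Define $\Psi\colon\Omega\to\R^m$ by $\Psi_i=k_i\tan(k_ih_i)$. Then $d\Psi_i=(k_i^2+\Psi_i^2)\,dh_i$, so
\begin{equation}\label{eq Riccati}
|d\Psi|_1\leq k^2+|\Psi|^2\quad\text{on }\Omega\setminus K'.
\end{equation}
Let $A$ be a large regular value of $|\Psi|$, and put
\[
W=\{x\in\Omega:|\Psi(x)|\leq A\},\qquad\Phi=\Psi/A.
\]
The set $W$ is the preimage under $h$ of a compact set, so it is closed in $M$. Thus $(W,\Phi)$ is admissible, and $\Phi^{-1}(0)$ is the cross-section $h^{-1}(0)$, with the same $\Spin$ structure.

We have no control over the mean curvature of $\partial W$, so we use the curvature hypothesis only on sections that vanish there. Put
\[
\theta=a\log\Bigl(1+\frac{|\Psi|^2}{k^2}\Bigr),\qquad a=\frac{\pi}{2\log(1+A^2/k^2)}.
\]
Then $\theta=\pi/2$ on $\partial W$. From \eqref{eq Riccati}, and from $\log(1+x^2)\leq x$ for $x\geq0$, we obtain
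\begin{equation}\label{eq theta}
|d\theta|\leq\frac{2a|\Psi|\,|d\Psi|_1}{k^2+|\Psi|^2}\leq2a|\Psi|,\qquad\sin^2\theta\leq\frac{a^2}{k^2}|\Psi|^2
\end{equation}
on $W\setminus K'$.

Let $s\in\cD$ have support disjoint from $K'$. The extension by zero of $s\cos\theta$ is an $H^1$ section with compact support in $M\setminus(\partial M\cup K)$. Hence
\[
\|D(s\cos\theta)\|^2\geq\lambda\int_W(1-\sin^2\theta)|s|^2.
\]
We apply \eqref{eq energy} to the potential $t\Psi$, for which $p=tA>0$. With \eqref{eq Riccati} and \eqref{eq theta}, this gives
\[
\|(D+\eps(t\Psi))s\|^2\geq\int_W\Bigl(\lambda-tk^2+\Bigl(t^2-t-a^2\Bigl(4+\frac\lambda{k^2}\Bigr)\Bigr)|\Psi|^2\Bigr)|s|^2.
\]
Now $t^2-t>0$, and $a\to0$ as $A\to\infty$. So for large $A$, the right hand side is at least $(\lambda-tk^2)\|s\|^2$. By \eqref{eq gap} and Proposition \ref{prop vanishing}, $\ind(M)=0$. This contradiction proves Theorem \ref{thm cube}. \qed

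\subsection{Proof of Theorem \ref{thm mean}}

Write $\rho=d_g(\cdot,\partial_-M)$. We now want to use the boundary of $M$ itself. But $M$ need not lie in any $Z_R$, so we first cut off its distant part.

\begin{lemma}\label{lem cut}
For every $R>0$, there is an admissible pair $(W,\Phi)$ such that $Z_R\subset W\subset Z_{R+1}$, with $\Phi=-1$ on $\partial_-M$ and $\Phi=1$ on $\partial_+W:=\partial W\setminus\partial_-M$.
\end{lemma}
\begin{proof}
Choose a smooth function $x\colon M\to[0,1]$ whose zero set is $\partial_+M$, with $dx\neq0$ there. Choose a smooth function $y$ that is $0$ on $Z_R$ and $2$ outside $Z_{R+1}$. Let $\tau\in(1,2)$ be a regular value of $x/y^2$ on $\{y\neq0\}$, and put $W=\{x\geq\tau y^2\}$. Then $Z_R\subset W\subset Z_{R+1}$.

Consider a zero of $x-\tau y^2$. If $y\neq0$ there, then it is an interior point of $M$, and the differential is nonzero by the choice of $\tau$. If $y=0$, then the differential is $dx\neq0$. In that case, after extending $x$ and $y$ locally across $\partial_+M$, the set $\{x\geq\tau y^2\}$ still lies in $M=\{x\geq0\}$. So $W$ has smooth boundary.

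On $\partial_+W$, we have $\rho\geq b:=\min\{R,\ell(\emptyset)\}>0$. Choose a smooth function $\rho'$ with bounded differential and $|\rho'-\rho|<b/4$. Let $f\colon\R\to[-1,1]$ be smooth, equal to $-1$ on $(-\infty,b/4]$ and to $1$ on $[3b/4,\infty)$, with a single, simple zero at a regular value of $\rho'$. Then $\Phi=f\circ\rho'$ has the required properties.
\end{proof}

For this pair, $\{\Phi\leq0\}$ is a proper bordism from $\partial_-M$ to $\Phi^{-1}(0)$. By the proof of Lemma \ref{lem index}, the bordism hypothesis of Proposition \ref{prop vanishing} therefore holds.

Put $\mu=\sqrt{\kappa/(4C_\gamma)}$ and $\alpha_\pm=\eta_\pm/(2C_\gamma)$. Then \eqref{eq mean bound} says that $\mu\,\ell(K)\leq\sum_\pm\arctan(\alpha_\pm/\mu)$. Suppose that this fails. Choose $k\in(0,\mu)$ with
\[
k\,\ell(K)>\arctan(\alpha_-/k)+\arctan(\alpha_+/k).
\]
Let $A=\max\{\mu,|\alpha_-|,|\alpha_+|\}$, and define bounded Lipschitz functions
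\begin{align*}
\psi&=k\tan\Bigl(\min\bigl\{k\rho-\arctan(\alpha_-/k),\ \arctan(A/k)\bigr\}\Bigr),\\
\theta&=\min\bigl\{\max\{k\rho-\pi,0\},\ \pi/2\bigr\}.
\end{align*}
They have the following properties:
\begin{itemize}
\item $\psi=-\alpha_-$ on $\partial_-M$, and $\psi\geq\alpha_+$ on $\partial_+M\setminus K$;
\item $|d\psi|\leq k^2+\psi^2$ and $|d\theta|\leq k$ almost everywhere;
\item $\theta=0$ where $\rho\leq\pi/k$, and $\psi=A$ where $\rho\geq\pi/k$;
\item $\cos\theta=0$ where $\rho\geq3\pi/(2k)$.
\end{itemize}

Take $(W,\Phi)$ from Lemma \ref{lem cut} with $R=2\pi/k$, and let $s\in\cD$ have support disjoint from $K$. The extension by zero of $s\cos\theta$ to $M$ satisfies the hypotheses of Lemma \ref{lem Kato}. By density, \eqref{eq mean hyp} holds for $u=|s|\cos\theta$. Together, these give
\[
\|D(s\cos\theta)\|^2\geq\mu^2\int_W|s|^2\cos^2\theta-\alpha_-\int_{\partial_-M}|s|^2-\alpha_+\int_{\partial_+W}|s|^2\cos^2\theta.
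\]
We insert this into \eqref{eq energy}, where now $p=\alpha_-$ on $\partial_-M$ and $p=\psi$ on $\partial_+W$. The integrals over $\partial_-M$ cancel, and we are left with
\begin{multline*}
\|(D+\eps(\psi))s\|^2\geq\int_W\bigl(\mu^2\cos^2\theta+\psi^2-|d\psi|-|d\theta|^2\bigr)|s|^2\\
+\int_{\partial_+W}(\psi-\alpha_+\cos^2\theta)|s|^2.
\end{multline*}

Where $\rho\leq\pi/k$, we have $\theta=0$, and $\partial_+W$ agrees with $\partial_+M$. So there the first bracket is at least $\mu^2-k^2$ almost everywhere, and the second is nonnegative outside $K$. Where $\rho>\pi/k$, the first bracket is at least $A^2-k^2\geq\mu^2-k^2$, and the second is at least $A-|\alpha_+|\geq0$. Hence
\[
\|(D+\eps(\psi))s\|^2\geq(\mu^2-k^2)\|s\|^2.
\]
Proposition \ref{prop vanishing} gives $\ind(M)=0$, a contradiction. This proves Theorem \ref{thm mean}. \qed

\subsection{Necessity of the mean curvature bound for strictness}

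We finish with the proof of Theorem \ref{thm equality}. We start from Gromov's model metric, with a cross-section whose scalar curvature is positive but tends to zero at infinity. This extra curvature lets us lengthen the fibres slightly, and we then cut off the singular ends.

Let $n\geq5$. On $\R^{n-1}$, put
\[
\sigma=(1+|x|^2)^{-1/2},\qquad g_0=\sigma|dx|^2.
\]
The formula for a conformal change of metric gives
\[
\Sc_{g_0}=(n-2)\,\sigma\Bigl(n-1-\frac{n+5}4\,\frac{|x|^2}{1+|x|^2}\Bigr)\geq\frac34(n-2)(n-3)\,\sigma\geq\sigma.
\]
Direct differentiation gives $|d\sigma|_{g_0}^2\leq\sigma^3$ and $|\Delta_{g_0}\sigma|\leq c_n\sigma$, for a constant $c_n$. For a small $\delta\in(0,1)$, put
\[
v=1+2\delta\sigma,\qquad w=1+\delta\sigma,\qquad\tau=\frac\pi{nw},\qquad\varphi(t)=\cos(nt/2)^{2/n},
\]
and define
\[
M=\{(t,x)\in\R\times\R^{n-1}:|t|\leq\tau(x)\},\qquad g=v^2dt^2+\varphi(t)^2g_0.
\]
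Let $\partial_\pm M$ be the graphs of $\pm\tau$. Since $\tau<\pi/n$, the metric is smooth on $M$, and $M$ is diffeomorphic to $[-1,1]\times\R^{n-1}$. From $\varphi(\tau)^{n/2}=\sin\bigl(\frac{\pi\delta\sigma}{2w}\bigr)$, we get
\begin{equation}\label{eq phi}
(\delta\sigma/2)^{4/n}\leq\varphi(\tau)^2\leq(2\delta\sigma)^{4/n},\qquad\varphi(\tau)\leq\varphi(t)\leq1\text{ on }M.
\end{equation}

\emph{Scalar curvature.} For a metric $v^2dt^2+g_t$, the Gauss and Riccati equations give
\[
\Sc_g=\Sc_{g_t}-\frac{2\Delta_{g_t}v}{v}-\frac2v\,\partial_tH_t-H_t^2-|\mathrm{II}_t|^2,
\]
where $\Delta=\operatorname{div}\operatorname{grad}$, and $\mathrm{II}_t$ and $H_t$ are the second fundamental form and mean curvature of the slices. Here all principal curvatures of the slices equal $-v^{-1}\tan(nt/2)$. So for small $\delta$,
\begin{align*}
\Sc_g&=\varphi^{-2}\Bigl(\Sc_{g_0}-\frac{2\Delta_{g_0}v}v\Bigr)+\frac{n(n-1)}{v^2}\\
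&\geq(1-4\delta c_n)\sigma+n(n-1)(1-4\delta\sigma)>n(n-1).
\end{align*}

\emph{Width.} The function $f(t,x)=t\,w(x)$ equals $\pm\pi/n$ on $\partial_\pm M$. On $M$, we have $|t|<1$ and $w^2/v^2\leq w/v\leq1-\delta\sigma/3$. Also, $\varphi^{-2}\leq2(\delta\sigma)^{-4/5}$, by \eqref{eq phi} and because $n\geq5$. Therefore
\[
|df|_g^2=\frac{w^2}{v^2}+\frac{t^2\delta^2}{\varphi^2}|d\sigma|^2_{g_0}\leq1-\frac{\delta\sigma}3+2\delta^{6/5}\sigma\leq1
\]
for small $\delta$. So $\ell\geq2\pi/n$. We fix $\delta$ from now on.

\emph{Completeness and the index.} Consider the metric
\[
g_1=\sigma^{4/n}g_0=(1+|x|^2)^{-a}|dx|^2,\qquad a=\frac12+\frac2n.
\]
Since $n\geq5$, we have $a<1$. So $G(x)=(1+|x|^2)^{-a/2}x$ is a diffeomorphism of $\R^{n-1}$, and
\[
(1-a)^2g_1\leq G^*|dx|^2\leq g_1.
\]
By \eqref{eq phi}, the metric $g$ dominates a positive multiple of the pullback of $g_1$. Hence the proper map $P(t,x)=G(x)$ from $M$ to Euclidean $\R^{n-1}$ is Lipschitz. In particular, $M$ is complete.

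The induced metric on $\partial_-M$ is $v^2d\tau^2+\varphi(\tau)^2g_0$. It is bi-Lipschitz equivalent to $g_1$, by \eqref{eq phi} and the bound $|d\tau|^2_{g_0}\leq\sigma^3\leq\sigma^{4/n}$. So $P$ restricts to a bi-Lipschitz diffeomorphism from $\partial_-M$, with its intrinsic distance $d_\partial$, onto $\R^{n-1}$. This gives (iii). As $P$ is Lipschitz on all of $M$, there is a constant $c>0$ such that $c\,d_\partial\leq d_g\leq d_\partial$ on $\partial_-M$. This gives (ii).

Theorem \ref{thm intro}(a) now applies with $\kappa=n(n-1)$, and gives $\ell\leq2\pi/n$. So $\ell=2\pi/n$, which proves Theorem \ref{thm equality}. \qed

\begin{remark}
By Theorem \ref{thm intro}(b), the mean curvature in this example is not bounded below. The construction fails for $n=3$ and $n=4$, where $g_1$ is incomplete or has a cylindrical end, respectively. We leave open whether equality in Theorem \ref{thm intro}(a) can occur in these two dimensions.
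\end{remark}

\end{document}
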